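\documentclass{amsart}
\usepackage{amssymb}
\title{Obstructions to the Deformation\\ of Two-Dimensional Weyl Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}

\def \CC {{\mathbb C}}
\def \QQ {{\mathbb Q}}
\def \DD {{\mathbb D}}
\def \gl {\mathfrak{gl}}
\def \g {{\mathfrak g}}
\def \n {{\mathfrak n}}
\def \bo {{\mathfrak b}}
\def \m {{\mathfrak m}}
\def \fo {{\mathfrak o}}
\def \fa {{\mathfrak a}}
\def \fu {{\mathfrak u}}
\def \V {{\mathcal V}}
\def \cL {{\mathcal L}}
\def \cO {{\mathcal O}}
\def \cE {{\mathcal E}}
\def \cF {{\mathcal F}}
\def \cK {{\mathcal K}}
\def \cT {{\mathcal T}}
\def \cZ {{\mathcal Z}}
\def \sH {{\mathsf H}}
\def \ep {\epsilon}
\def \wK {\widetilde K}
\def \we {{\textstyle\bigwedge}}

\begin{document}
\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}

\begin{abstract}
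Feigin and Loktev conjectured that every local Weyl module over $\gl_r\otimes\CC[x,y]$
has the dimension of an explicit space built from generalized parking functions. We

1) disprove this for every $r\ge 4$, and give an elementary counterexample for $r=6$;

2) show that, as the rank grows, the predicted multiplicities are too small by an unbounded factor;

3) prove their second conjecture, that the maps used to form the limit of Weyl modules are injective.

The first conjecture is known for $r=2$, so $r=3$ is the only rank left undecided.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a commutative algebra with an augmentation. A local Weyl module over $\gl_r\otimes A$
is the largest finite-dimensional module generated by a highest weight vector on which the Cartan
currents act through the augmentation (see \cite{CP}, \cite{FL2}). Up to a twist its highest weight
is a partition $\xi$. Let $b_1\ge\dots\ge b_m$ be the heights of the columns of $\xi$.

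The case $A=\CC[x]$ is well understood. There the dimension is $\prod_s\binom{r}{b_s}$, and the Weyl
modules are Demazure modules of level one, so they embed into each other \cite{CL}.
For the Weyl modules $W(\xi)$ over $A=\CC[x,y]$, Feigin and Loktev \cite{FL3} proposed analogs of both facts.

\medskip

\noindent{\bf Dimension.} They deformed $\CC[x,y]$ into the algebra with the relation $YX-XY=X$ and
constructed a quotient $V(\xi)$ of $W(\xi)$ with
$$\dim V(\xi)=\sum_a\ \prod_{s=1}^m\binom{r}{a_s}.$$
The sum is over all $a$ such that $|a|=|b|$ and $a_1+\dots+a_k\ge b_1+\dots+b_k$ for all $k$.
Conjecture~1 of \cite{FL3} states that $W(\xi)\cong V(\xi)$. It is deduced there from M.~Haiman's theorem
\cite{H} for $\xi=(n+s,s,\dots,s)$, which covers all weights for $r=2$. The conjecture is discussed
further in \cite{L}, and to our knowledge it has remained open.

\medskip

\noindent{\bf Inclusions.} They also constructed maps
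$$\alpha_{n,s}:W(n+s,s,\dots,s)\to W(n+r+s-1,s-1,\dots,s-1)$$
and identified the resulting inductive limits. Conjecture~2 of \cite{FL3} states that these maps are injective.

\medskip

In this paper we show that the first conjecture is false and the second is true. The main result
(Theorem~\ref{main}) is that
$$\dim W(\xi)>\dim V(\xi)\qquad\mbox{for}\quad \xi=(16,8,8,0,\dots,0)\quad\mbox{and every}\ r\ge4.$$
We have not been able to decide the first conjecture for $r=3$.

The reason for the failure is geometric. Each pair of commuting strictly upper triangular $m\times m$
matrices gives a quotient of $W(\xi)$. The deformation accounts for a family of such pairs of dimension
$\binom m2+m-1$, but for $m\ge6$ the commuting variety is larger. This excess is well known
\cite{GR}, \cite{BB}. The new point is to detect it inside a Weyl module, and to do so in small rank.

For rank four we use a Koszul complex that appears in the work of Negu\c t \cite{N} and of
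Gorsky, Negu\c t and Rasmussen \cite{GNR}. The idea of studying such complexes by Hodge modules is due to
Ginzburg \cite{G}; see also \cite{M}. The vanishing theorem we need is an extension of one of Broer \cite{Bro}.

The first section contains the short arguments. We give a counterexample for $r=6$ that can be checked
by hand, show that the discrepancy is unbounded, and prove Conjecture~2.

The second section treats rank four. We spread the deformation over a plane and show that
Conjecture~1 forces a certain local cohomology group to embed into a cohomology group.
Then we prove that the latter is zero and the former is not.

\section{Relations and inclusions}

\subsection{Notation}
From now on $A=\CC[x,y]$, $\m=(x,y)$ and $\g_r=\gl_r\otimes A$. Let $V_r$ be the vector representation
of $\gl_r$ with the basis $u_i$, let $E_{ij}$ be the matrix units, and put $\ep_1=(1,0,\dots,0)$,
$\tau=(1,\dots,1)$. The module $W(\xi)$ is the largest finite-dimensional $\g_r$-module generated by a vector $v$
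such that for all $p\in A$
\begin{equation}\label{hw}
(E_{ii}\otimes p)v=\xi_i\,p(0,0)v,\qquad (E_{ij}\otimes p)v=0\quad(i<j).
\end{equation}

For a partition $\xi$ put $m=\xi_1$ and $b=\xi^t$. Let $Q=\CC^m$ with the basis $e_1,\dots,e_m$, and let
$w_k=e_1\wedge\dots\wedge e_k$. Put $\Lambda=\we^{|\xi|}(V_r\otimes Q)$.
Its $\gl_r$-weight spaces are tensor products of $r$ exterior powers of $Q$, and we put
$$v=w_{\xi_1}\otimes\dots\otimes w_{\xi_r}\in\Lambda .$$
Given $X,Y\in{\rm End}\,Q$ and a noncommutative polynomial $p$, the element $E_{ij}\otimes p$ acts on $\Lambda$
by the derivation $E_{ij}\otimes p(X,Y)$. If $X$ and $Y$ commute and are strictly upper triangular,
then $v$ satisfies \eqref{hw} and generates a quotient of $W(\xi)$.

\subsection{Recall on deformed modules}
Let $D={\rm diag}(-1,\dots,-m)$. Take $Y=D$, $Xe_s=e_{s-1}$ and $Xe_1=0$, so that $YX-XY=X$.
Let $\V(\xi)\subset\Lambda$ be the submodule generated by $v$. Filter it by the total degree in $Y$
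of the operators applied to $v$. The associated graded $\g_r$-module is $V(\xi)$.

\begin{prp}\label{fl}\cite{FL3}
\begin{enumerate}
\item We have $\V(\xi)=\bigoplus_a\bigotimes_s\we^{a_s}V_r$, where $a-b$ runs over the
non-negative integer combinations of the simple roots of $GL(Q)$.
\item There is a surjection $W(\xi)\to V(\xi)$ preserving $v$.
\item It is an isomorphism for $\xi=n\ep_1+s\tau$.
\end{enumerate}
\end{prp}

\subsection{A relation in rank six}

\begin{thm}\label{six}
For $r=6$ and $\xi=(6,4,4,2,2,0)$ we have $\dim W(\xi)>\dim V(\xi)$.
\end{thm}

\begin{proof}
We find a relation in $V(\xi)$ that fails in another quotient of $W(\xi)$. Put
\begin{align*}
{\mathsf A}(f,g,h)&=(E_{61}\otimes f)(E_{42}\otimes g)(E_{53}\otimes h),\\
{\mathsf B}(f,g,h)&=(E_{62}\otimes f)(E_{41}\otimes g)(E_{53}\otimes h).
\end{align*}
Both operators send $v$ to the weight space $\we^5Q\otimes(\we^3Q)^{\otimes4}\otimes Q$. Let $\Pi$ symmetrize
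the second factor with the third, and the fourth with the fifth. Permutation matrices act on $\Lambda$
through $U(\gl_6)$, so $\Pi$ is given by an element of $U(\gl_6)$.

A vector in the image of $\Pi$ is determined by the values of the functionals
$\lambda_1\otimes\lambda_2\otimes\lambda_2\otimes\lambda_3\otimes\lambda_3\otimes\phi$.
Let $\psi$ be the contraction of $w_6$ with $\lambda_1$, let $\mu$ be the contraction of $w_4$ with $\lambda_2$, and let
$\chi(e)=\lambda_3(e\wedge w_2)$. The only constraints on $\phi,\chi\in Q^*$ and $\psi,\mu\in Q$ are
$\mu_5=\mu_6=\chi_1=\chi_2=0$. Write $c(f)=\chi(f\mu)$. For any $X$ and $Y$ the values on
$\Pi{\mathsf A}(f,g,h)v$ and $\Pi{\mathsf B}(f,g,h)v$ are, up to fixed signs,
$$\phi(f\psi)\,c(g)\,c(h)\qquad\mbox{and}\qquad \phi(f\mu)\,\chi(g\psi)\,c(h).$$

Take the matrices defining $\V(\xi)$ and put $T=-Y$, so that $Te_s=se_s$. Let
\begin{align*}
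\Gamma={}&\phi(X^2\mu)\,\chi\big((T-5)(T-6)\psi\big)
-2\,\phi\big(X(T-2)\mu\big)\,\chi\big((T-5)X\psi\big)\\
&+\phi\big((T-1)(T-2)\mu\big)\,\chi(X^2\psi).
\end{align*}
Only the products $\mu_j\chi_k$ with $j,k\in\{3,4\}$ occur in $\Gamma$. Their coefficients are
\begin{align*}
\mu_3\chi_4:&\quad 2\phi_1\psi_4+2\phi_2\psi_5+2\phi_3\psi_6=2\phi(X^3\psi),\\
\mu_3\chi_3:&\quad 6\phi_1\psi_3+4\phi_2\psi_4+2\phi_3\psi_5=2\phi\big((4-T)X^2\psi\big),\\
\mu_4\chi_4:&\quad 2\phi_2\psi_4+4\phi_3\psi_5+6\phi_4\psi_6=2\phi\big((T-1)X^2\psi\big),\\
\mu_4\chi_3:&\quad 6\phi_2\psi_3+8\phi_3\psi_4+6\phi_4\psi_5=2\phi\big((T-1)(5-T)X\psi\big).
\end{align*}
We have $\mu_3\chi_3=c(4-T)$, $\mu_4\chi_4=c(T-3)$ and $\mu_4\chi_3=c(X)$. Hence
$\mu_3\chi_4\,c(X)=c(4-T)\,c(T-3)$, and
\begin{multline*}
\phi(X^3\psi)\,c(4-T)\,c(T-3)=c(X)\Big[\tfrac12\Gamma-\phi\big((4-T)X^2\psi\big)c(4-T)\\
-\phi\big((T-1)X^2\psi\big)c(T-3)-\phi\big((T-1)(5-T)X\psi\big)c(X)\Big].
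\end{multline*}
Every term has degree $2$ in $Y$. So in $V(\xi)$ the vector $\Pi{\mathsf A}(x^3,y,y)v$ is a linear combination of
vectors of the form $\Pi{\mathsf A}(f,g,x)v$ and $\Pi{\mathsf B}(f,g,x)v$.

Now take instead
$$X:\ e_6\mapsto e_5\mapsto e_2\mapsto e_1,\qquad Y:\ e_6\mapsto e_4\mapsto e_3\mapsto e_1,$$
each matrix killing the remaining basis vectors. Then $XY=YX=0$, so $v$ generates a quotient of $W(\xi)$.
For $\psi=e_6$, $\phi=e_1^*$, $\mu=e_4$, $\chi=e_3^*$ we get $c(X)=0$ and $\phi(X^3\psi)\,c(Y)^2=1$.
So the relation fails in this quotient.
\end{proof}

\subsection{Size of the discrepancy}

\begin{thm}\label{big}
Let $m=\binom{d+1}{2}$, let $\xi$ contain each of the parts $m,m-1,\dots,1$ exactly $k$ times, and let $r=|\xi|$.
The multiplicity of the determinant representation of $\gl_r$ is at most $(r+1)^{m-1}$ in $V(\xi)$, and at least
$(k+1)^{\binom{d+1}{3}}$ in $W(\xi)$.
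\end{thm}

Already for the staircase partitions ($k=1$) the ratio grows exponentially in $d^3$.

\begin{proof}
Each summand in Proposition~\ref{fl}(i) contains the determinant once. This gives the first bound.

Let $Q=(A/\m^d)^*=Q_1\oplus\dots\oplus Q_d$ be the decomposition by degree, so that $\dim Q_j=j$.
Choose bases of $Q_1,\dots,Q_d$ and concatenate them to a basis $e$ of $Q$. Then $x$ and $y$ act by strictly upper
triangular matrices, and we obtain a map $W(\xi)\to\Lambda$ depending on $e$. Let $\phi=1\in A/\m^d=Q^*$.
The weight space of $\Lambda$ of weight $\tau$ is $Q^{\otimes r}$. Evaluating $\phi^{\otimes r}$ on it,
we assign a function of $e$ to each vector of weight $\tau$ in $W(\xi)$. This functional factors through $S^rQ$, so by
skew Howe duality it kills all isotypic components except the determinant one. It remains to estimate the dimension of the
space of these functions.

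For each $i$ with $\xi_i>0$ apply to $v$ the operators $E_{s,i}\otimes p_{it}$, $t=2,\dots,\xi_i$, using each index $s$
with $\xi_s=0$ exactly once in total. The resulting function is
$$\pm\prod_i\big\langle 1\wedge p_{i2}\wedge\dots\wedge p_{i\xi_i},\,w_{\xi_i}\big\rangle .$$
As $\m$ vanishes on $e_1$, the $i$-th factor runs over all linear coordinates of $w_{\xi_i}$. By the Borel--Weil theorem the
products span an irreducible module over $\prod_jGL(Q_j)$ whose highest weight takes the value $k$ on every simple coroot.
Its dimension is $\prod_j(k+1)^{\binom j2}$.
\end{proof}

\subsection{Inclusions}
The map $\alpha_{n,s}:W(n\ep_1+s\tau)\to W((n+r)\ep_1+(s-1)\tau)$ of \cite{FL3} sends the cyclic vector to
\begin{equation}\label{al}
(E_{r1}\otimes x^{n+1})\cdots(E_{31}\otimes x^{n+r-2})(E_{21}\otimes x^{n+r-1})\,v .
\end{equation}
Let $W^1(\xi)$ be the Weyl module over $\gl_r\otimes\CC[x]$. For $\varphi\in x\CC[x]$ the substitution $y=\varphi(x)$ gives a
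map $\pi_\varphi:W(\xi)\to W^1(\xi)$.

\begin{lmm}\label{curv}
For $\xi=n\ep_1+s\tau$ the maps $\pi_\varphi$ have no common kernel.
\end{lmm}

\begin{proof}
We may take $s=0$. Let $DH_n$ and $R_n$ be the coinvariant algebras of $\Sigma_n$ in two sets and in one set of variables.
By \cite{FL2} (see also \cite{L}) we have $W(\xi)=(V_r^{\otimes n}\otimes DH_n)^{\Sigma_n}$ and
$W^1(\xi)=(V_r^{\otimes n}\otimes R_n)^{\Sigma_n}$. The map $\pi_\varphi$ is induced by $y_i\mapsto\varphi(x_i)$.

By \cite{H}, $DH_n$ is the space of sections of the Procesi bundle, of rank $n!$, over the reduced punctual Hilbert scheme.
The ideals $(x^n,y-\varphi(x))$ are dense in this scheme \cite{Bri}. The fiber at such an ideal is a quotient of $DH_n$ in which
$y_i=\varphi(x_i)$, so by dimension it is $R_n$. A section that vanishes on a dense subset of a reduced scheme is zero.
\end{proof}

\begin{thm}\label{inj}
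All the maps $\alpha_{n,s}$ are injective.
\end{thm}

\begin{proof}
By \cite{CL}, $W^1(\xi)$ is the Demazure module generated over $\mathfrak{sl}_r\otimes\CC[x]$ by the extremal monomial of weight $\xi$ in the
space of semi-infinite forms. The operator in \eqref{al} takes the extremal monomial of weight $(n+r)\ep_1+(s-1)\tau$ to that of weight
$n\ep_1+s\tau$, up to sign. So \eqref{al} defines an injective map $\iota$ of one-variable Weyl modules.
As \eqref{al} does not involve $y$, we have $\pi_\varphi\circ\alpha_{n,s}=\iota\circ\pi_\varphi$.
Thus the kernel of $\alpha_{n,s}$ is killed by every $\pi_\varphi$, and Lemma~\ref{curv} applies.
\end{proof}

\section{Rank four}

\subsection{Notation}
Let $G=GL(Q)$, let $B$ be its upper triangular subgroup, $\bo$ the Lie algebra of $B$, $\n=[\bo,\bo]$ and $\n'=[\n,\n]$.
In this section $\alpha_i$ and $\omega_i$ are the simple roots and fundamental weights of $G$, and $\theta=(1,0,\dots,0,-1)$.
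Let $\pi^\kappa$ be the irreducible $G$-module with highest weight $\kappa$. Put $\cL_\beta=G\times_B\CC_{-\beta}$, so that
$H^0(G/B,\cL_\kappa)=(\pi^\kappa)^*$. For a complex $M$ of rational $B$-modules put
$$H^i_\kappa(M,\beta)=H^i(B,M\otimes\CC_{-\beta}\otimes\pi^\kappa).$$
This is the multiplicity space of $(\pi^\kappa)^*$ in $H^i(G/B,M\otimes\cL_\beta)$.
Koszul complexes are placed in non-positive degrees. Let $K_m$ be the Koszul complex of the commutator map $\n\times\n\to\n'$.

\subsection{Deformation over the plane}
Let $R=\CC[\eta_1,\eta_2]$ and $\fo=(\eta_1,\eta_2)$. Let ${\mathbb A}$ be the space of triples $(\eta,X,Y)$ with
$X\in\eta_1D+\n$ and $Y\in\eta_2D+\n$. The diagonal and the first superdiagonal of
$$\sigma=[Y,X]-\eta_2X+\eta_1Y$$
vanish, so $\sigma$ is a $B$-equivariant map ${\mathbb A}\to\n'$. Let $\wK$ be its Koszul complex. Its fiber at $\eta=0$ is $K_m$. Put
$$C=R\Gamma(B,\wK\otimes\CC_{-b}\otimes\Lambda),\qquad C_\kappa=R\Gamma(B,\wK\otimes\CC_{-b}\otimes\pi^\kappa).$$
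We compute these as the weight zero parts of the cochain complexes of $\n$. They are bounded complexes of finitely generated
graded free $R$-modules. By skew Howe duality $C$ is a sum of copies of the $C_\kappa$, and every partition $\kappa$ of $|\xi|$
with at most $m$ parts and $\kappa_1\le r$ occurs.

Let $\mathfrak U$ be the enveloping algebra of $\gl_r\otimes\CC\langle x,y\rangle$, where $\CC\langle x,y\rangle$ is the free algebra.
The vector $v$ is a $B$-eigenvector of weight $b$. So for $u\in\mathfrak U$ the function $u(X,Y)v$ is a $0$-cocycle of $C$.

\begin{lmm}\label{gen}
For $\eta\ne0$ the fiber of $C$ at $\eta$ has cohomology only in degree $0$. This cohomology has dimension $\dim V(\xi)$
and is spanned by the restrictions of the functions $uv$ to the zero scheme of $\sigma$.
\end{lmm}

\begin{proof}
The group $GL_2$ acts simultaneously on $\eta$ and on $(X,Y)$, multiplying $\sigma$ by the determinant. So we may take $\eta=(0,1)$.
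The unipotent radical of $B$ acts simply transitively on $D+\n$. Hence we can set $Y=D$ and take invariants of the torus.
Then $\sigma_{ij}=(j-i-1)x_{ij}$, $j\ge i+2$, is a regular sequence. What remains is the weight zero part of
$\CC[x_{12},\dots,x_{m-1,m}]\otimes\CC_{-b}\otimes\Lambda$. By Proposition~\ref{fl}(i), evaluation at $x_{i,i+1}=1$ identifies it with $\V(\xi)$.
\end{proof}

\begin{prp}\label{crit}
Suppose that $\dim W(\xi)=\dim V(\xi)$. Then there is a map $F\to C$ from a graded free $R$-module, given by functions $uv$,
whose cone has cohomology of finite length. Moreover, the natural map $H^1_\fo(C)\to H^1(C)$ is injective.
\end{prp}

\begin{proof}
Let $M$ be the $R$-span of the restrictions of the functions $uv$ to the zero scheme of $\sigma$. It is a finitely generated graded $R$-module
with an action of $\mathfrak U$. On $M/\fo M$ this action factors through $U(\g_r)$, and $v$ satisfies \eqref{hw}.
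So $M/\fo M$ is a quotient of $W(\xi)$, and $M$ is generated by $\dim V(\xi)$ homogeneous functions $uv$. They define the map $F\to C$.

By Lemma~\ref{gen} this map is a quasi-isomorphism at each $\eta\ne0$. So its cone $C'$ has cohomology of finite length.
Since $H^1_\fo(F)=0$, the map $H^1_\fo(C)\to H^1_\fo(C')=H^1(C')$ is injective. It factors through $H^1(C)$.
\end{proof}

\subsection{A vanishing theorem}
We use the decomposition theorem and the following facts on mixed Hodge modules on smooth varieties
(see \cite{S} and the survey \cite{Sch}).

The functor ${\rm gr}^F_{-p}{\rm DR}$ commutes with proper direct images and takes the constant object $\QQ^H$ to $\Omega^p[-p]$.
The twist $M\mapsto M(-l)$ replaces $p$ by $p-l$. If $M$ is a Hodge module on $Z\times\CC^N$, where $Z$ is projective,
and $\cL$ is ample on $Z$, then $H^k({\rm gr}^F_{-p}{\rm DR}(M)\otimes\cL)=0$ for $k>0$. The last fact is Saito's vanishing theorem.
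To get it in this form, extend $M$ to $Z\times{\mathbb P}^N$ and twist by a high power of $\cO(1)$.

For $I\subset\{1,\dots,m-1\}$ put
$$\n_I=\{X\in\n:\ x_{i,i+1}=0\ \mbox{for}\ i\in I\},\qquad \bo_I=\{Y\in\bo:\ y_{ii}=y_{i+1,i+1}\ \mbox{for}\ i\in I\},$$
and $D_I=G\times_B\n_I$. Let $\beta$ be a dominant weight and $J=\{i:\beta_i=\beta_{i+1}\}$.

\begin{lmm}\label{hodge}
For $I\subset J$ and $q>p$ we have $H^q(D_I,\Omega^p\otimes\cL_\beta)=0$.
\end{lmm}

\begin{proof}
Let $P\supset B$ be the parabolic subgroup whose Levi factor has the simple roots $J$, and let $\fu$ be its nilradical.
Then $\cL_\beta$ comes from an ample bundle on $G/P$. Consider the proper map $\pi_I:D_I\to G/P\times\gl_m$.
The lemma asserts that $M=\pi_{I*}\QQ^H$ has the property
\begin{equation}\label{star}
H^k({\rm gr}^F_{-p}{\rm DR}(M)\otimes\cL_\beta)=0\quad\mbox{for all}\ k>2p.
\end{equation}
This property is preserved by direct sums, by direct summands, and by $M\mapsto M(-l)[-2l]$ for every integer $l$.

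Let $I=\emptyset$ and $N=\dim D_\emptyset$. The map $\pi_\emptyset$ is semismall, being a smooth base change of the Springer resolution
for the Levi factor. So $M[N]$ is a Hodge module, and $H^q(\Omega^p\otimes\cL_\beta)=0$ for $p+q>N$.
As $D_\emptyset=T^*(G/B)$ is symplectic, $\Omega^p\cong\Omega^{N-p}$. This gives \eqref{star} for $I=\emptyset$.

For any $I\subset J$ we have $\fu\subset\n_I$, so $\pi_I$ is likewise a smooth base change of an equivariant map to the nilpotent cone of the Levi
factor. The stabilizers of nilpotent elements in a product of general linear groups are connected. Hence the decomposition theorem gives
$$\pi_{I*}\QQ^H=\bigoplus_{O,k}IC_O\otimes H^k_O[-k].$$
Here $O$ runs over the nilpotent orbits of the Levi factor, $IC_O$ is the intersection complex extending $\QQ^H$ from $G\times_P(O+\fu)$, and
$H^k_O$ is a Hodge structure. Taking global cohomology, we see that $H^k_O$ is a summand of $H^k(D_I)=H^k(G/B)$.
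So it is zero for odd $k$ and is a sum of copies of $\QQ(-l)$ for $k=2l$.
For $I=\emptyset$ every orbit occurs \cite{BM}. Therefore each $IC_O$ satisfies \eqref{star}, and so does $\pi_{I*}\QQ^H$.
\end{proof}

\begin{prp}\label{van}
Let $K^J$ be the Koszul complex of the commutator map $\n\times\n\to\n_J$. Then $H^i_\kappa(K^J,\beta)=0$ for all $\kappa$ and all $i>0$.
\end{prp}

\begin{proof}
For disjoint $I,I'\subset J$ let $K(I,I')$ be the Koszul complex of the commutator map $\n_I\times\bo_{I'}\to\n_{I\cup I'}$.
We first prove the same vanishing for $K(I,I')$, by induction on $|I'|$.

The action of $\gl_m$ defines a section of the tangent bundle of $D_I$ over $D_I\times\gl_m$. The terms of its Koszul complex are
$\Omega^p\otimes\CC[\gl_m]$, placed in degree $-p$. By Lemma~\ref{hodge}, its twist by $\cL_\beta$ has no cohomology in positive degrees.
The projection of this section to the tangent bundle of $G/B$ is a regular section cutting out $Y\in\bo$. On that locus the section is $[Y,X]\in\n_I$.
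So this Koszul complex is quasi-isomorphic to $K(I,\emptyset)$, which settles the case $I'=\emptyset$.

For $i\in J\setminus(I\cup I')$ one of the equations of $K(I,I')$ is $zt$, where $z=x_{i,i+1}$ and $t=y_{ii}-y_{i+1,i+1}$.
The function $t$ is $B$-invariant and $z$ is a $B$-eigenfunction. The exact sequence
$0\to\cO/(z)\stackrel{t}{\to}\cO/(zt)\to\cO/(t)\to0$ gives a triangle
$$K(I\cup\{i\},I')\to K(I,I')\to K(I,I'\cup\{i\}).$$
This is the induction step.

Finally, $K^J$ is the quotient of $K(\emptyset,J)$ by the remaining diagonal entries of $Y$. They form a regular sequence of $B$-invariant
functions. So $K^J$ is obtained by taking successive cones, and this preserves the vanishing.
\end{proof}

\subsection{Passing to a Levi subgroup}\label{levi}
Fix $0<a<m$. Let $L=GL_a\times GL_{m-a}$, and let $\fu\subset\n$ be the corresponding nilradical. Write weights as $\beta=(\beta'|\beta'')$.
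Let $K^{(a)}$ be the complex $K^J$ for $J=\{i:i\ne a\}$. For an $L$-dominant weight $\chi$ put
$$\sH^i_\chi(M,\beta)=H^i(B\cap L,M\otimes\CC_{-\beta}\otimes\pi^{\chi'}\otimes\pi^{\chi''}).$$
We say that a group is {\em controlled} by a list of groups if it vanishes whenever they all do. We need three reductions.

\medskip

\noindent(A) {\em The group $H^i_\kappa(M,\beta)$ is controlled by the groups $\sH^{i-\ell(w)}_{w\cdot\kappa}(M,\beta)$, where $w\in\Sigma_m$ and
$w\cdot\kappa=w(\kappa+\rho)-\rho$ is $L$-dominant.}
Indeed, filter $M$ by the weights of the center of $L$, so that $\fu$ acts trivially on the quotients. Then apply the Hochschild--Serre
spectral sequence and Kostant's computation of $H^\bullet(\fu,\pi^\kappa)$ \cite{K}.

\medskip

\noindent(B) {\em The group $H^i_\kappa(K_m,\beta)$ is controlled by the groups $H^{i+2k}_\kappa(K^{(a)},\beta+k\alpha_a)$, $k\ge0$, and similarly for $\sH$.}
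Indeed, $K^{(a)}$ has one more odd generator than $K_m$. This generator is a cocycle and a $B$-eigenvector, so there is a triangle
\begin{equation}\label{tri}
K^{(a)}\to K_m\to K_m\otimes\CC_{-\alpha_a}[2].
\end{equation}
Iterate it. For large $k$ all the groups vanish for weight reasons.

\medskip

\noindent(C) {\em The group $\sH^i_\chi(K^{(a)},\beta)$ is controlled by the groups
$$H^{i'}_{\kappa'}(K_a,\beta')\otimes H^{i''}_{\kappa''}(K_{m-a},\beta''),\qquad i'+i''\ge i,$$
where $|\kappa'|=|\beta'|$, $|\kappa''|=|\beta''|$, and $\kappa'\le\chi'$, $\kappa''\ge\chi''$ entrywise.}
Indeed, as a complex of $(B\cap L)$-modules $K^{(a)}$ has a filtration with the quotients
\begin{equation}\label{filt}
K_a\otimes K_{m-a}\otimes S(\fu^*\oplus\fu^*)\otimes\we^j\fu^*[j],\qquad j\ge0.
\end{equation}
Here $\fu^*=(\CC^a)^*\otimes\CC^{m-a}$, and the Pieri rule gives the inequalities.

\medskip

The next lemma is where Haiman's theorem enters.

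\begin{lmm}\label{cyc}
Let $n\le7$ and let $\kappa$ be a partition of $n$. Then restriction of functions gives a surjection
$H^0_\kappa(\CC[\gl_n\times\gl_n],(1^n))\to H^0_\kappa(K_n,(1^n))$.
\end{lmm}

\begin{proof}
For $n\le7$ the number of conjugacy classes in the unitriangular group $U_n({\mathbb F}_q)$ is a polynomial in $q$ of degree at most $n$
(see \cite{VA}, \cite{PS}). Counting commuting pairs, we see that the commuting variety of $\n$ has dimension at most $\binom n2+n$.
So its codimension is at least $\dim\n'-1$, and $K_n$ has no cohomology below degree $-1$.

Take $r=n$ and $\xi=n\ep_1$, so that $b=(1^n)$. By Proposition~\ref{fl}(iii), Proposition~\ref{crit} applies. Let $C'$ be the cone of $F\to C$.
By the previous paragraph and Proposition~\ref{van}, the fiber of $C'$ at $\eta=0$ has cohomology only in degrees $-1$ and $0$.
So $C'$ is equivalent to a two-term complex of free modules, given by a matrix with entries in $\fo$.
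This matrix is invertible at each $\eta\ne0$. A polynomial in two variables cannot vanish at the origin only, so the matrix is empty.
Thus at $\eta=0$ the functions $uv$ span $H^0$, and they are defined on $\gl_n\times\gl_n$.
\end{proof}

\begin{lmm}\label{reg}
Let $1\le k\le n\le8$, let $\kappa$ be a partition of $n-k$, and let $\beta=(1-k,1^{n-1})$.
Then $H^i_\kappa(K_n,\beta)=0$ for $i>k$. If $\kappa_3\le1$, this also holds for $i=k$.
\end{lmm}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Take $m=n$ and $a=1$. Let $\mathfrak q=\fu\oplus\gl_{n-1}$ be the space of matrices with
zero first column, and let $E=\CC[\mathfrak q\times\mathfrak q]$. Restriction gives maps $E\to K^{(1)}\to K_n$.
Let $M$ be the cone of the composite. We claim that
\begin{equation}\label{cone}
\sH^i_\chi(M,\beta)=0\quad\mbox{whenever}\ i\ge0\ \mbox{and}\ \chi''\ \mbox{is a partition}.
\end{equation}
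It suffices to check this for the cones of the two maps.

By \eqref{tri} and (B), for the second map we need $\sH^{i+2l}_\chi(K^{(1)},\beta+l\alpha_1)=0$ for $l\ge1$.
This follows from (C) and the induction hypothesis, because $2l>l$.

For the first map use \eqref{filt}. By Proposition~\ref{van} the quotients with $j\ge1$ contribute only in negative degrees, and the subcomplex
with $j=0$ contributes only in degrees $\le0$. The module $E=\CC[\gl_{n-1}\times\gl_{n-1}]\otimes S(\fu^*\oplus\fu^*)$ has only $\sH^0$, because
it is an $L$-module and $\beta$ is a character of $L$. By Lemma~\ref{cyc} it maps onto $\sH^0$ of that subcomplex. This proves \eqref{cone}.

Now apply (A). The element $w$ of length $q$ gives
$$w\cdot\kappa=(\kappa_{q+1}-q\,|\,\kappa_1+1,\dots,\kappa_q+1,\kappa_{q+2},\dots).$$
All weights of $M$ have non-positive first coordinate, so $w$ can contribute only if $\kappa_{q+1}-q\ge1-k$.
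If $q\ge k+2$, this requires $\kappa_4\ge3$, which is impossible since $|\kappa|\le7$. If $q=k+1$, it requires $\kappa_3\ge2$.
By \eqref{cone} we get $H^i_\kappa(M,\beta)=0$ for all $i$ in the statement.

It remains to note that $H^i_\kappa(E,\beta)=0$ for $i\ge k$. Indeed, $E$ defines a sum of Schur powers of the tautological quotient bundle on
${\mathbb P}^{n-1}$. These bundles are $0$-regular, and $\cL_\beta\cong\cO(-k)$.
\end{proof}

From now on we fix
$$m=16,\qquad b=(3^8,1^8),\qquad \nu=(4^5,3^3,1^3,0^5),$$
where the exponents denote repetition.

\begin{prp}\label{zero}
We have $H^1(C_\nu)=0$.
\end{prp}

\begin{proof}
Passing to a minimal graded model of $C_\nu$, we see that it is enough to prove $H^1_\nu(K_{16},b)=0$. Take $a=8$. By (B) we need
$$H^{2k+1}_\nu(K^{(8)},b+k\alpha_8)=0\qquad\mbox{for all}\ k\ge0 .$$
For $k=0$ this is Proposition~\ref{van}. Let $k\ge1$, and apply (A) and then (C) with $\chi=w\cdot\nu$.

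For a weight $\gamma$ of $GL_8$ put $\bar\gamma=(4-\gamma_8,\dots,4-\gamma_1)$. The diagram automorphism of $GL_8$, combined with a twist by the
determinant, identifies $H^i_{\kappa'}(K_8,(3^7,3+k))$ with $H^i_{\bar\kappa'}(K_8,(1-k,1^7))$. Both $\bar\chi'$ and $\chi''$ are partitions. So
$\bar\kappa'\supset\bar\chi'$ and $\kappa''\supset\chi''$ are partitions of $8-k$, and Lemma~\ref{reg} applies to both factors.

For $w=1$ the total degree is therefore at most $2k$.

For $w=s_8$ we have $\bar\chi'=\chi''=(4,1,1)$. Each further step in the Bruhat order adds at least one box to both partitions.
As they have at most $7$ boxes, only $\ell(w)\le2$ can contribute. For $w\ne1$ the partitions $\bar\kappa'$ and $\kappa''$ have first part at least $4$
and size at most $7$, so their third parts are at most $1$. The total degree is then at most $\ell(w)+2(k-1)\le2k$.
\end{proof}

\subsection{A class in local cohomology}
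Let $\cT={\rm Gr}(8,Q)\times\gl_{16}\times\gl_{16}\times\CC^2$, with points $(S,X,Y,\eta)$. Let $\cZ\subset\cT$ be the locus where $\eta=0$ and $X,Y$ are
commuting nilpotent matrices preserving $S$. Let $z_0\in\cZ$ be the point given by
$$Q=S\oplus T,\qquad S=A/(xy,\,x^4-y^4),\qquad T=A/(x^2-y^2,\,x^3y).$$
Both summands are Gorenstein, with Hilbert function $(1,2,2,2,1)$.

\begin{lmm}\label{dim}
In a neighborhood of $z_0$ we have $\dim\cZ\le256$.
\end{lmm}

\begin{proof}
The variety $\mathcal N$ of commuting nilpotent pairs of size $8$ is irreducible of dimension $63$ \cite{Ba}.
Fix the subspace $S$, which accounts for $64$ parameters, and fix the pair of $A$-modules $(S,T=Q/S)\in\mathcal N\times\mathcal N$.
The off-diagonal blocks of $X$ and $Y$ form the kernel of a linear map $\CC^{128}\to\CC^{64}$. Under the trace pairing its cokernel is dual to
${\rm Hom}_A(S,T)$. So a stratum of codimension $c$ in $\mathcal N\times\mathcal N$ on which $\dim{\rm Hom}_A(S,T)=h$ contributes the dimension $254+h-c$.

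Near $z_0$ we have $S\cong A/I$ and $T\cong A/J$, where $I$ and $J$ are Gorenstein ideals not contained in $\m^3$. Hence $h=\dim A/(I+J)$.
At $z_0$ this number is $4$, so $h\le4$ nearby. It remains to show that $h\ge3$ implies $c\ge2$.

Call an ideal curvilinear if it is not contained in $\m^2$. The non-curvilinear modules form a proper closed subset of $\mathcal N$. So $c\ge2$ if neither ideal is curvilinear.
Suppose that only $J$ is curvilinear, and fix an element of $I$ of order $2$. Then $h\ge3$ forces the tangent line of $J$ to lie in the tangent cone of this element,
which is a second condition. The case where only $I$ is curvilinear is symmetric. If both are curvilinear, then $h\ge3$ means that two smooth curves osculate,
which is again two conditions.
\end{proof}

\begin{prp}\label{nonzero}
We have $H^1_\fo(C_\nu)\ne0$.
\end{prp}

\begin{proof}
We write $\DD$ for Grothendieck duality. Regard $\wK$ as a complex on the smooth variety $\cE=G\times_B{\mathbb A}$.
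We have $\dim\cE-\dim\n'=362-105=257$ and $\omega_\cE\otimes\det\n'=\cL_\theta$. Hence
\begin{equation}\label{d1}
\DD(\wK\otimes\cL_{\theta-b})=\wK\otimes\cL_b\,[257].
\end{equation}
Let $p:\cE\to\cT$ be the proper map that retains only the middle subspace $S$ of the flag.

\medskip

1) {\em An auxiliary variety.} Let $\cF$ be the variety of flags
$$F_1\subset F_3\subset F_5\subset F_7\subset F_8\subset F_9\subset F_{11}\subset F_{13}\subset F_{15}\subset Q,\qquad \dim F_i=i,$$
together with one more $8$-dimensional subspace $F_7\subset S\subset F_9$. Let $\Phi_1\subset\dots\subset\Phi_8$ be the members of the flag of dimensions
$1,3,5,8,11,13,15,16$, and put $\Phi_i=0$ for $i\le0$. Define vector bundles on $\cF$ by
$$\fa=\{Z:\ Z\Phi_i\subset\Phi_{i-1},\ ZF_9\subset F_7\},\qquad \fa'=\{Z:\ Z\Phi_i\subset\Phi_{i-2}\}.$$
Let $\cE'$ be the total space of $\fa\oplus\fa$. Let $K'$ be the Koszul complex of the section $[Y,X]$ of $\fa'$, and let $\cZ'\subset\cE'$ be its zero scheme.
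Let $f:\cE'\to\cT$ be the proper map given by $(S,X,Y,0)$. We have
$$\dim\cE'-{\rm rk}\,\fa'=115+2\cdot109-77=256.$$

On $\cF$ let $\cL_b=(\det Q)^{-1}\otimes(\det S)^{-2}$, and let all other line bundles $\cL_\gamma$ refer to the flag $F_\bullet$. We claim that
\begin{equation}\label{d2}
\DD(K'\otimes\cL_{\theta-b})=K'\otimes\cL_\nu\,[256],\qquad\mbox{where}\ \cL_{\theta-b}=\cL_\theta\otimes\cL_b^{-1}.
\end{equation}
Let $\mathfrak r$ be the nilradical of the stabilizer of $F_\bullet$, and let $\langle\,\cdot\,\rangle$ denote the sum of the weights. Then
\begin{align*}
\langle\fa\rangle-\langle\fa'\rangle&=(2,1^6,0,0,(-1)^6,-2),\\
\langle\mathfrak r\rangle-\langle\fa\rangle&=(0^5,1,1,-1,1,-1,-1,0^5).
\end{align*}
Put $\gamma=2\langle\fa\rangle-\langle\fa'\rangle-\langle\mathfrak r\rangle$, the difference of these two vectors.
The choice of $S$ is a ${\mathbb P}^1$-bundle with relative canonical bundle $\cL_{\omega_7+\omega_9}\otimes(\det S)^2$. Therefore
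$\omega_{\cE'}\otimes\det\fa'\otimes\cL_b\otimes\cL_{-\theta}$ has the weight
\begin{align*}
(\gamma-\theta)+(\omega_7+\omega_9+(1^{16}))&=(1^5,0,0,1,-1,0,0,(-1)^5)+(3^7,2,2,1^7)=\nu .
\end{align*}
This proves \eqref{d2}.

\medskip

2) {\em The class.} Replace $F_8$ by $S$ and complete the flag. The completions form a $({\mathbb P}^1)^6$-bundle over $\cE'$.
For each completed flag we have $\fa\subset\n$ and $\fa'\subset\n'$. So this bundle maps to $\cE$, with $\eta=0$, and the pullback of $\wK$ maps to the pullback of $K'$.
Pushing forward to $\cT$, we get a $G$-equivariant map
$$\varrho:\ \cK=Rp_*(\wK\otimes\cL_{\theta-b})\longrightarrow \cK'=Rf_*(K'\otimes\cL_{\theta-b}).$$
By \eqref{d1} and \eqref{d2} its dual is, after a shift,
$$Rf_*(K'\otimes\cL_\nu)\longrightarrow Rp_*(\wK\otimes\cL_b)[1].$$
The source is supported on $\eta=0$. So we obtain $G$-equivariant maps
\begin{equation}\label{cls}
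(\pi^\nu)^*=H^0(\cF,\cL_\nu)\to H^0(\cE',K'\otimes\cL_\nu)\to H^1_{\{\eta=0\}}(\cE,\wK\otimes\cL_b).
\end{equation}
The multiplicity space of $(\pi^\nu)^*$ in the last group is $H^1_\fo(C_\nu)$. It remains to show that the composite is not zero.

\medskip

3) {\em Localization.} Let $\m^kQ$ denote the span of the images of all words of length $k$ in $X$ and $Y$. Let $S_k\subset S$ be the subspace killed by these words.
Consider the open set $\Omega\subset\cT$ where
$$\dim(S+\m^kQ)\ge17-2k,\qquad\dim S_k\le2k-1\qquad(k=1,\dots,4).$$
At a point of $\cE'$ over $\Omega$ we necessarily have
$$F_{17-2k}=S+\m^kQ,\qquad F_{2k-1}=S_k,\qquad F_8=F_7+\m^4Q .$$
These are images and kernels of maps of constant rank, so the formulas hold in families as well. Thus $f$ is a proper monomorphism over $\Omega$,
that is, a closed embedding. The point $z_0$ lies in $\Omega$, and the same formulas show that it lies in $f(\cZ')$.

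By Lemma~\ref{dim} we can shrink $\Omega$ around $z_0$ so that $\dim(\cZ\cap\Omega)\le256$. Every component of $\cZ'$ has dimension at least $256$,
and $f(\cZ')\subset\cZ$. So over $\Omega$ the scheme $\cZ'$ has pure dimension $256$, and $K'$ is a resolution of its structure sheaf.
Let $\zeta\in\Omega$ be the generic point of one of its components. It is also a generic point of $\cZ$.

The stalk $\cK'_\zeta$ is a cyclic $\cO_{\cT,\zeta}$-module of finite length. The bundle $\cL_\theta$ is globally generated, and $\cL_b$ comes from $\cT$.
Hence some local section of $p_*\cL_{\theta-b}$ restricts to a generator of $\cK'_\zeta$. So $\varrho$ is surjective on the cohomology of degree $0$ at $\zeta$.
By local duality, the Matlis dual of this surjection is an injection
$$\cO_{\cZ',\zeta}\otimes\cL_\nu\hookrightarrow H^1_\zeta\big(Rp_*(\wK\otimes\cL_b)\big).$$
The support of $Rp_*(\wK\otimes\cL_b)$ meets $\{\eta=0\}$ inside $\cZ$. So at $\zeta$ local cohomology along $\eta=0$ coincides with $H^\bullet_\zeta$,
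and this injection is the localization of the second map in \eqref{cls}. Since $\nu$ is dominant, some global section of $\cL_\nu$ does not vanish at $\zeta$.
Its image under \eqref{cls} is not zero.
\end{proof}

\subsection{Back to the Weyl modules}

\begin{thm}\label{main}
For every $r\ge4$ and $\xi=(16,8,8,0,\dots,0)$ we have
$$\dim W(\xi)>\dim V(\xi).$$
\end{thm}

\begin{proof}
Here $m=16$ and $\xi^t=(3^8,1^8)=b$. As $|\nu|=|\xi|$ and $\nu_1=4\le r$, the complex $C_\nu$ is a direct summand of $C$.
If the dimensions were equal, then by Proposition~\ref{crit} the group $H^1_\fo(C_\nu)$ would embed into $H^1(C_\nu)$.
The first group is not zero by Proposition~\ref{nonzero}, while the second is zero by Proposition~\ref{zero}.
\end{proof}

The construction of the class uses that $b_8-b_9=2$ cancels the canonical bundle of the line of subspaces $F_7\subset S\subset F_9$.
For $r=3$, after removing full columns, neighboring column heights differ by at most $1$, and this construction gives no class.
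Whether $W(\xi)\cong V(\xi)$ for all weights of $\gl_3$ remains open.

\end{document}
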